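\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SH}{\mathrm{SH}}
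\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}
\title[Exceptional direct images for all coefficient systems]{Log motivic exceptional direct image functors for all coefficient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend every coefficient system from schemes to fs log schemes and construct exceptional direct image functors on the extension. The extension is characterized by a boundary axiom and a generation axiom, so that restriction to schemes becomes an equivalence of $\infty$-categories. We also show that the last of Park's axioms for a log motivic $\infty$-category is necessary and sufficient for the support property, that it implies the preceding axiom, and that neither follows from the remaining ones.
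\end{abstract}
\maketitle

\section{Introduction}

On schemes, a short list of axioms produces the six operations. By the work of Ayoub \cite{Ayo} and Cisinski--D\'eglise \cite{CD}, every \emph{coefficient system} in the sense of \cite{Dre}, \cite{DG} has functors $f_!$ satisfying base change and the projection formula. The key step is the support property, which makes $f_!$ independent of a compactification.

For fs log schemes, Nakayama \cite{Nak1}, \cite{Nak2} constructs $f_!$ and proves base change theorems for torsion sheaves. In the motivic setting, Park \cite{shriek} introduces \emph{log motivic $\infty$-categories} $\sT$ and shows that $\SH$, some variants, and modules over ring spectra are examples. He proves the support property and constructs $f_!$ on the subcategory $\sT^\ex$ generated by exact log smooth motives. Base change when one of the two morphisms is $\Q$-integral, and Poincar\'e duality for vertical exact log smooth morphisms, are obtained in \cite{shriek}, \cite{six} and applied to Kummer \'etale sheaves in \cite{ket}.

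Two questions remain. First, which theories on schemes extend to log schemes, and in how many ways? Second, are the last two axioms of a log motivic $\infty$-category consequences of the others? The latter is asked in \cite[\S 2.1]{shriek}. This paper answers both.

\subsection{Log coefficient systems}

A \emph{weak log coefficient system} is a functor $\sT\colon(\lSch/B)^\op\to\CAlg(\PrL)$ satisfying the axioms of \cite[Definition 2.1.1]{shriek} other than generation and the last two. A \emph{log coefficient system} satisfies two more conditions. Condition (Bd) is a reformulation of Park's last axiom. Condition (Gen) says that $\sT(S)$ is generated by vertical log smooth motives with coefficients pulled back from schemes, and it imposes nothing on the values of $\sT$ on schemes. See Definitions \ref{weak} and \ref{strong}.

\begin{thm}[Theorem \ref{main}]
\label{introA}
Restriction to schemes is an equivalence of $\infty$-categories
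\[
\{\text{log coefficient systems}\}\xrightarrow{\ \simeq\ }\{\text{coefficient systems}\}.
\]
It identifies log motivic $\infty$-categories with the coefficient systems generated by Tate twists of smooth motives.
\end{thm}

We write $\sC\mapsto\sC^{\log}$ for the inverse. No generation, compactness, descent or resolution hypothesis is made on $\sC$. For example, the theorem applies to the ind-completed derived categories of mixed Hodge modules and of perverse Nori motives \cite{Tub}. It also extends every realization functor uniquely to log schemes. The roles of the two conditions are as follows.

\begin{thm}[Theorem \ref{counit}, Examples \ref{exBd} and \ref{exGen}]
Let $\sT$ be a weak log coefficient system with restriction $\sC$ to schemes. There is a canonical morphism $\sC^{\log}\to\sT$. It is fully faithful if and only if $\sT$ satisfies \textup{(Bd)}, and it is an equivalence if and only if $\sT$ satisfies \textup{(Bd)} and \textup{(Gen)}. Neither condition implies the other.
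\end{thm}

\subsection{Support property}

The exceptional functors exist on the whole of every extension.

\begin{thm}[Theorem \ref{support}, Corollary \ref{shriek}]
\label{introB}
Let $\sC$ be a coefficient system. For proper $f$, the functor $f_*$ on $\sC^{\log}$ satisfies the support property, base change along every morphism, and the projection formula. There is a functor
\[
(\sC^{\log})_!^*\colon\Corr(\lSch/B)\to\mathrm{Cat}_\infty
\]
with $f_!\simeq f_*$ for proper $f$ and $f_!\simeq f_\sharp$ for open immersions $f$. The extension of every morphism of coefficient systems commutes with $f_!$.
\end{thm}

We also find the exact hypothesis under which \cite[Theorem 1.2.1]{shriek} holds.

\begin{thm}[Theorem \ref{criterion}, Example \ref{exBd}]
Suppose that $\sT$ satisfies all the axioms of a log motivic $\infty$-category except possibly the last two. Then the last axiom, the support property for $\sT$, and the support property for $\sT^\ex$ are equivalent, and they imply the penultimate axiom. There is such a $\sT$ for which all four statements fail.
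\end{thm}

We do not decide whether the penultimate axiom implies the last one.

Our construction of $\sC^{\log}$ starts from Park's theorem that $\SH$ is a log motivic $\infty$-category. Several geometric ideas are also his: the compactified annulus of \cite{Gysin}, the use of an auxiliary log parameter to make a morphism vertical, and the reduction to the standard log point in \cite[\S 3]{shriek}. Lemma \ref{retract} is a variant of Par\'e's observation on adjunctions with one triangle identity \cite[IV.1, Exercise 4]{Mac}, and its use resembles the duality criterion of \cite{Zav}. The extension is a tensor product over the $2$-category of kernels of $\SH$, which we model by modules for Day convolution as in \cite[Definition 2.5]{Aok}.

\subsection*{Notation and conventions}

We follow \cite{Ogu} for log geometry, but write monoids of sections multiplicatively, with structure map $\alpha\colon\cM\to\cO$. As in \cite{A1}, log schemes are separated and have Zariski log structures. In particular, every morphism is compactifiable. Generation always means generation under colimits and shifts.

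\medskip
\begin{tabular}{l|l}
$B$ & nonempty separated noetherian scheme of finite dimension\\
$\Sch/B$, $\lSch/B$ & schemes, resp.\ fs log schemes, of finite type over $B$\\
$\A_\N$, $\pt_\N$ & the log affine line and the standard log point over $B$\\
$p_X\colon X\to\ul X$ & the morphism forgetting the log structure\\
$X-\partial X$ & the locus where the log structure is trivial\\
$X-\partial_SX$ & the locus where $X\to S$ is vertical\\
$\hom$ & mapping spectrum
\end{tabular}

\section{Log coefficient systems}

We state the axioms in \S\ref{axioms}. In \S\ref{operators} we introduce operators, which let us treat the support property, base change and the projection formula together.

\subsection{Axioms}
\label{axioms}

\begin{df}
\label{weak}
A \emph{weak log coefficient system} is a functor $\sT\colon(\lSch/B)^\op\to\CAlg(\PrL)$ with stable values and $\sT(\emptyset)=0$ that satisfies the following.
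\begin{itemize}
\item ($\lSm$) For log smooth $f\colon X\to S$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Put $M_S(X):=f_\sharp\unit$.
\item (Loc) For a strict closed immersion $i$ with open complement $j$, the functor $i_*$ is fully faithful and $(i^*,j^*)$ is conservative.
\item ($\A^1$-inv) $M_S(S\times\A^1)\to\unit$ is an isomorphism.
\item (div-inv) $f^*$ is an equivalence for every dividing cover $f$.
\item (ver-inv) $M_S(X-\partial_SX)\to M_S(X)$ is an isomorphism for log smooth $X\to S$.
\item ($\P^1$-stab) $\unit(1)[2]:=\fib(M_S(\P^1_S)\to\unit)$ is $\otimes$-invertible.
\end{itemize}
A \emph{coefficient system} is such a functor on $\Sch/B$, with smooth morphisms in place of log smooth ones and without (div-inv) and (ver-inv). In both cases, a \emph{morphism} is a natural transformation commuting with the functors $f_\sharp$.
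\end{df}

As usual, these axioms give cofiber sequences $j_\sharp j^*\to\id\to i_*i^*$ and strict Nisnevich descent; see \cite[Proposition 3.3.4]{CD} and \cite[Lemma 2.0.1]{Gysin}. For fixed $S$, the functor $Y\mapsto\sT(Y\times_{\ul S}S)$ is a coefficient system over $\ul S$. So the six operations of \cite[Theorem 2.4.50]{CD} are available for strict morphisms. Vertical morphisms are stable under composition, and $X-\partial_SX$ commutes with base change \cite[Propositions 2.16, 2.17]{A1}.

\begin{df}
\label{strong}
For $S\in\Sch/B$ and $t\in\cO(S)$, put $S_t:=S\times_{\A^1}\A_\N$. A \emph{log coefficient system} is a weak log coefficient system satisfying the following.
\begin{itemize}
\item (Bd) Let $j\colon S[1/t]\to S$ and $j'\colon S[1/t]\to S_t$ be the open immersions and let $p\colon S_t\to S$ be the projection. Then $j_\sharp\to p_*j'_\sharp$ is an isomorphism.
\item (Gen) For $S\in\lSch/B$, the objects $u_\sharp p_U^*\cG$ generate $\sT(S)$, where $u\colon U\to S$ is vertical log smooth and $\cG\in\sT(\ul U)$.
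\end{itemize}
\end{df}

Condition (Gen) is equivalent to the joint conservativity of the functors $p_{U*}u^*$.

The last two axioms of \cite[Definition 2.1.1]{shriek} concern a square of functors on $\sT(\ul X)$. By (Loc), that square is cartesian at $\cG$ if and only if
\begin{equation}
\label{square}
j_\sharp j^*\cG\to p_{X*}j'_\sharp j^*\cG
\end{equation}
is an isomorphism, where $j$ and $j'$ are the inclusions of $X-\partial X$ into $\ul X$ and $X$. The penultimate axiom requires this when $X$ is log smooth over a scheme from which $\cG$ is pulled back. The last axiom requires it for all $\cG$ when $X$ has a chart $\N$, so it is exactly (Bd). The generation axiom of loc.\ cit.\ says that the objects $M_S(U)(d)$ with $U$ log smooth generate $\sT(S)$, and it implies (Gen) by (ver-inv). Hence every log motivic $\infty$-category is a log coefficient system.

\begin{prop}
\label{initial}
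The functor $\SH$ of \cite{A1} is a log coefficient system. It is initial among weak log coefficient systems, and its restriction to schemes is initial among coefficient systems.
\end{prop}
\begin{proof}
The first claim follows from \cite[Theorem 2.1.2]{shriek}. The restriction to schemes is the Morel--Voevodsky theory \cite[Proposition 2.31]{A1}, so the last claim is the main theorem of \cite{DG}.

The proof in \cite{DG} is written for any category with a class of smooth morphisms. It shows that $S\mapsto\mathrm{PSh}(\lSm/S)$ is initial among functors to $\CAlg(\PrL)$ satisfying ($\lSm$). We obtain $\SH(S)$ from $\mathrm{PSh}(\lSm/S)$ by localizing, stabilizing and inverting an object. These operations are epimorphisms in $\CAlg(\PrL)$ \cite[\S 2]{Rob}. By the axioms, the unique morphism to a weak log coefficient system factors through them. The factorization commutes with $f_\sharp$, as one checks on generators.
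\end{proof}

\subsection{Operators}
\label{operators}

\begin{df}
A \emph{system over $S\in\lSch/B$} is a functor on $(\lSch/S)^\op$ of the form $\sD(X)=\sT(X\times_SS_1)$, where $\sT$ is a weak log coefficient system and $S_1\in\lSch/S$. An \emph{operator} $\Lambda\colon\sD\to\sD'$ is a natural transformation of functors to $\PrL$ that commutes with $u_\sharp$ for all log smooth $u$. We say that $f_*$ \emph{commutes with $\Lambda$} if the exchange transformation $Ex\colon\Lambda f_*\to f_*\Lambda$ is an isomorphism. A morphism $f\colon X\to S$ is \emph{good} if $f_*$ commutes with every operator over $S$.
\end{df}

The following are operators: pullback along $S_2\to S_1$; the functor $u_\sharp$ for log smooth $u\colon S_2\to S_1$; tensoring with an object of $\sT(S_1)$; a morphism $\sT\to\sT'$; and the direct sum $\sT^I\to\sT$ for a set $I$. So for good $f$, the functor $f_*$ satisfies base change, the support property and the projection formula, and it preserves colimits. Moreover, $f_*\colon\sT(-\times_SX)\to\sT(-)$ is then itself an operator.

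We freely use the compatibility of exchange transformations with composition, units and counits. For instance, if $g_*$ commutes with $\Lambda$, then $Ex$ for $f_*$ is invertible at $g_*\cF$ if and only if $Ex$ for $(fg)_*$ is invertible at $\cF$.

A \emph{closed immersion} is a morphism $h\colon X\to Y$ such that $\ul h$ is a closed immersion and $h^{-1}\cM_Y\to\cM_X$ is surjective. Any section of a morphism is one. The next lemma is a form of Kato's exactification \cite[4.10]{Kat}.

\begin{lem}
\label{exactify}
Zariski locally on its target, a closed immersion is a strict closed immersion followed by a dividing cover.
\end{lem}
\begin{proof}
Let $x\in X$, and let $P$ be a chart of $Y$ that is neat at $h(x)$. Let $K$ be the kernel of $P^\gp\to\ol\cM^\gp_{X,x}$. Then $P+K$ is a chart of $X$ near $x$. Its dual cone belongs to the subdivision of the dual cone of $P$ by the hyperplanes attached to a basis of $K$. Let $Y'\to Y$ be the corresponding dividing cover. After shrinking $Y$, we get a strict lift $X\to Y'$. It is a closed immersion because $\ul h$ is one and $Y'\to Y$ is separated.
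\end{proof}

\begin{lem}
\label{good}
Good morphisms are stable under composition and base change, and goodness is Zariski local on the target. Dividing covers, closed immersions and strict proper morphisms are good.
\end{lem}
\begin{proof}
An operator over $S$ restricts to one over any $S'\to S$. An operator over $S'$ gives one over $S$ by composing with $-\times_SS'$. This proves the first sentence, since restriction to open subschemes commutes with direct images.

Dividing covers are good by (div-inv). For a strict closed immersion $i$, the exchange transformation is invertible after applying $i^*$ and $j^*$. Lemma \ref{exactify} then covers all closed immersions.

Let $f\colon\P^n_S\to S$, with diagonal $\Delta$ and projections $p_1,p_2$. By purity \cite[Theorems 2.4.26, 2.4.28]{CD}, the functor $\Sigma:=p_{2\sharp}\Delta_*$ is an equivalence, and the map $f_\sharp\to f_*\Sigma$ adjoint to $f^*f_\sharp\simeq p_{2\sharp}p_1^*\to\Sigma$ is an isomorphism. Operators commute with $f_\sharp$, with $\Sigma$ and with this map. Hence $f$ is good, and so is every strict projective morphism.

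For strict proper $f\colon X\to S$, Chow's lemma gives a strict projective $\pi\colon X'\to X$ such that $f\pi$ is projective and $\pi$ is an isomorphism over a dense open $j\colon U\to X$. Let $i$ be the complement. Every object is an extension of some $i_*\cF'$ by some $j_\sharp\cF$, and $j_\sharp\cF$ lies in the image of $\pi_*$ because $\pi$ is good. Noetherian induction on $X$ concludes.
\end{proof}

\begin{lem}
\label{retract}
Let $g\colon Y\to S$ be a morphism. Suppose that for each system $\sD$ over $S$ we have a functor $R\colon\sD(Y)\to\sD(S)$ and transformations $\eta\colon\id\to Rg^*$ and $\epsilon\colon g^*R\to\id$, all compatible with operators. If $\epsilon g^*\circ g^*\eta$ is invertible, then $g$ is good.
\end{lem}
\begin{proof}
Consider $g_*\xrightarrow{\eta}Rg^*g_*\to R$ and the adjoint $R\to g_*$ of $\epsilon$. Their composite is the conjugate of $\epsilon g^*\circ g^*\eta$, so it is invertible. For an operator $\Lambda$ we obtain a commutative diagram
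\[
\begin{tikzcd}
\Lambda g_*\ar[r]\ar[d,"Ex"']&\Lambda R\ar[r]\ar[d,"\simeq"]&\Lambda g_*\ar[d,"Ex"]\\
g_*\Lambda\ar[r]&R\Lambda\ar[r]&g_*\Lambda
\end{tikzcd}
\]
whose horizontal composites are invertible. Thus $Ex$ has both a left and a right inverse.
\end{proof}

\section{Vertical morphisms}

In this section $\sT$ is a weak log coefficient system. We show in \S\ref{vertical} that all vertical proper morphisms are good. The basic case, that of annuli, is treated in \S\ref{annuli}.

\subsection{Annuli}
\label{annuli}

For $w\in\cM_S(S)$ and $n\geq1$, let $A_n(w)$ be the log smooth $S$-scheme of pairs $(x,y)$ of sections of $\cM$ with $x^ny=w$. The following is a special case of \cite[Theorem 3.2.4]{Gysin}. We include a proof from our axioms.

\begin{lem}
\label{annulus}
The open immersions of $\{x\text{ is a unit}\}\simeq S\times\G_m$ and of $\{y\text{ is a unit}\}$ into $A_n(w)$ induce isomorphisms on $M_S$.
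\end{lem}
\begin{proof}
By base change, assume $S=\A_\N$. We use fans in $\Z^2$ whose coordinates are the orders of $x$ and $w$. Put $r_0=(0,1)$, $r_1=(1,n)$ and $h_\pm=(\pm1,0)$. The three log schemes correspond to the cones $\langle r_0\rangle$, $\langle r_1\rangle$ and $\langle r_0,r_1\rangle$.

The vertical locus of $\langle r_0,h_+\rangle$ is $\langle r_0\rangle$. The vertical locus of its subdivision by $r_1$ is $\langle r_0,r_1\rangle$. So (ver-inv) and (div-inv) prove the first claim. For the second, subdivide $\langle h_-,r_1\rangle$ by $r_0$.
\end{proof}

Glue two copies of $\A^1_S$, with coordinates $1/x$ and $1/y$, to $A_1(w)$ along these two open subschemes. The result $f\colon W\to S$ is the base change of the proper log smooth morphism of \cite[\S 5.2]{Gysin}. Put $L:=\fib(M_S(W)\to\unit)$.

\begin{lem}
\label{section}
We have $L\simeq\unit(1)[2]$. For every section $\sigma$ of $A_1(w)\to S$, the composite $L\to f_\sharp\unit\to f_\sharp\sigma_*\unit$ is an isomorphism.
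\end{lem}
\begin{proof}
The section is a pair $(a,b)$ with $ab=w$. Sections exist, since we can take $(1,w)$. Blowing up the ideal $(x,a)$ gives a dividing cover of $A_1(w)$. It is an isomorphism where $x$ or $y$ is a unit, so it extends to a dividing cover $W'\to W$. Its charts $\{x\mid a\}$ and $\{a\mid x\}$ are $A_1(a)$ and $A_1(b)$. Therefore $W'=W_-\cup W_+$, where
\[
W_-=\A^1_S\cup A_1(a),\qquad W_+=A_1(b)\cup\A^1_S,\qquad W_-\cap W_+\simeq S\times\G_m,
\]
and $x/a$ is the coordinate on the intersection. By Lemma \ref{annulus} and Zariski descent, $M_S(W_\pm)\simeq\unit$.

The function $\alpha(a/x)$ extends to $W_-$ as $\alpha(a)\cdot(1/x)$. The function $\alpha(x/a)$ extends to $W_+$ as $\alpha(b)\cdot(1/y)$. They define $\rho\colon W'\to\P^1_S$, which sends $W_\pm$ to the two affine charts and is an isomorphism over $\G_m$. By Zariski descent, $M_S(\rho)$ is an isomorphism. This proves the first claim.

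The section lifts to the strict closed subscheme $\rho^{-1}(1)$. By (div-inv), (Loc) and excision, $f_\sharp\sigma_*\unit$ is the cofiber of $M_S(\P^1_S-\{1\})\to M_S(\P^1_S)$. The second claim now follows from ($\A^1$-inv).
\end{proof}

\begin{prop}
\label{annulusgood}
Let $Y$ be a strict closed subscheme of $A_1(w)$ that is proper over $S$. Then $g\colon Y\to S$ is good.
\end{prop}
\begin{proof}
The immersion $\iota\colon Y\to W$ is closed. On any system, the functor $\Sigma:=\fib(f_\sharp f^*\to\id)\simeq L\otimes-$ is an equivalence commuting with operators. Put $R:=\Sigma^{-1}f_\sharp\iota_*$. The map $\Sigma\to f_\sharp f^*\to f_\sharp\iota_*g^*$ defines $\eta\colon\id\to Rg^*$.

Let $f'\colon W\times_SY\to Y$ and $\iota'\colon Y\times_SY\to W\times_SY$ be the base changes. Let $\Delta$ be the diagonal of $Y$ and put $\sigma:=\iota'\Delta$. Both $\Delta$ and $\sigma$ are closed immersions, hence good. By the projection formulas and Lemma \ref{section}, the map $\Sigma\to f'_\sharp f'^*\to f'_\sharp\sigma_*$ is an isomorphism. Define $\epsilon$ by
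\[
g^*f_\sharp\iota_*\simeq f'_\sharp\iota'_*p_1^*\to f'_\sharp\iota'_*\Delta_*\Delta^*p_1^*=f'_\sharp\sigma_*\xleftarrow{\simeq}\Sigma .
\]
The composite of $g^*\Sigma\to g^*f_\sharp\iota_*g^*\to f'_\sharp\sigma_*g^*$ is the isomorphism just used, because units are compatible with base change. So $\epsilon g^*\circ g^*\eta$ is the identity. All these maps are built from units, counits and exchange isomorphisms of functors that commute with operators. Lemma \ref{retract} applies.
\end{proof}

\subsection{Direct images for vertical morphisms}
\label{vertical}

\begin{thm}
\label{verticalgood}
Every vertical proper morphism $f\colon X\to S$ is good.
\end{thm}
\begin{proof}
Since $\ul X\times_{\ul S}S\to S$ is strict proper, we may assume that $\ul f$ is an isomorphism. Working Zariski locally, choose generators $x_1,\dots,x_n$ of a chart of $X$. By verticality, we may assume that there are $y_i\in\cM_X(X)$ and $w_i\in\cM_S(S)$ with $x_iy_i=f^*w_i$.

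Let $Y_i\subset A_1(w_i)$ be the strict closed subscheme given by $\alpha(x)=\alpha(x_i)$ and $\alpha(y)=\alpha(y_i)$. It is finite over $S$, so $Y_i\to S$ is good by Proposition \ref{annulusgood}. The induced morphism $X\to Y_1\times_S\dots\times_SY_n$ is a closed immersion. Lemma \ref{good} concludes.
\end{proof}

\begin{const}
A vertical morphism $f\colon X\to S$ factors as $X\xrightarrow{r}\ul X\times_{\ul S}S\xrightarrow{h}S$, with $r$ vertical proper and $h$ strict. Following \cite[\S 5.4]{Nak1}, put $f_!:=h_!r_*$. This functor commutes with operators. It equals $f_*$ if $f$ is proper and $f_\sharp$ if $f$ is an open immersion. Since $r$ is good, $r_*$ commutes with exceptional direct images along strict morphisms. It follows that $(fg)_!\simeq f_!g_!$ for vertical $f$ and $g$.
\end{const}

The next statement is the analogue for $\sT$ of \cite[Theorem 1.3.1(2)]{six}.

\begin{prop}
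\label{duality}
Let $u\colon U\to S$ be vertical log smooth with diagonal $\Delta$, and put $\Theta_u:=p_{2\sharp}\Delta_*\unit$. Then $u_\sharp\simeq u_!(-\otimes\Theta_u)$. Zariski locally on $U$, the object $\Theta_u$ has the form $\unit(d)[2d]$.
\end{prop}
\begin{proof}
As $u_\sharp$ is an operator, we have $u_\sharp\simeq u_\sharp p_{1!}\Delta_*\simeq u_!p_{2\sharp}\Delta_*$. The projection formulas give $p_{2\sharp}\Delta_*\simeq-\otimes\Theta_u$.

By Lemma \ref{exactify}, $\Delta$ locally lifts to a strict closed immersion into a dividing cover of an open subscheme of $U\times_SU$. The projection $p_2$ from this cover is strict along the section, hence strict and smooth on a neighborhood $N$ of it. By (div-inv) and excision, $\Theta_u$ is locally the Thom object of a section of $N\to U$. Homotopy purity identifies it with the Thom object of the normal bundle.
\end{proof}

Zariski descent now gives the following.

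\begin{cor}
\label{generators}
If $\sT$ satisfies \textup{(Gen)}, then $\sT(S)$ is generated by the objects $g_!p_V^*\cG$ with $g\colon V\to S$ vertical and $\cG\in\sT(\ul V)$.
\end{cor}

\section{Support property}

We now treat morphisms that are not vertical. After drawing consequences of (Bd) in \S\ref{boundary}, we compute the direct image from the standard log point in \S\ref{point}. The general case follows in \S\ref{proof}, and \S\ref{necessity} shows that (Bd) is necessary.

\subsection{Consequences of the boundary axiom}
\label{boundary}

Here $\sT$ is a weak log coefficient system satisfying (Bd).

\begin{lem}
\label{allboundary}
Let $X\in\lSch/B$. Zariski locally, $p_X$ factors as $X\xrightarrow{r}\ul X_t\to\ul X$, where $r$ is vertical proper and is an isomorphism over $\ul X[1/t]=X-\partial X$. Consequently \eqref{square} is an isomorphism for all $X$ and $\cG$.
\end{lem}
\begin{proof}
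Let $m$ be the product of the generators of a chart, and put $t:=\alpha(m)$. Then $m$ defines $r$, which is vertical because every generator divides $m$. Combine (Bd) with the support property for $r$ from Theorem \ref{verticalgood}.
\end{proof}

\begin{lem}
\label{collar}
Let $E$ be a scheme, let $k\geq1$, and let $\pi\colon E\times\A_\N^k\to E$ be the projection. Let $j$ be the inclusion of $E\times\G_m^k$ and let $i$ be a closed complement. Then both maps
\[
\pi_*j_*j^*\pi^*\leftarrow\pi_*\pi^*\to\pi_*i_*i^*\pi^*
\]
are isomorphisms.
\end{lem}
\begin{proof}
The left map is invertible by (ver-inv). The fiber of the right map is $\pi_*j_\sharp j^*\pi^*$. By Lemma \ref{allboundary}, we may compute it on $E\times\A^k$ with the trivial log structure. There $j_\sharp j^*\pi^*\cG$ has the form $j_{1\sharp}j_1^*\pr^*\cG'$, where $\pr$ forgets the first coordinate and $j_1$ removes its zero locus. By ($\A^1$-inv), we have $\pr_*j_{1\sharp}j_1^*\pr^*\cG'\simeq\fib(\pr_*\pr^*\cG'\to\cG')=0$.
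\end{proof}

\subsection{The standard log point}
\label{point}

Fix $Z\in\Sch/B$. Let $q\colon Z\times\pt_\N\to Z$ be the projection, and let $w$ be the generator of the log structure of $\pt_\N$.

\begin{const}
\label{standard}
Let $E=Z\times\A^n\times\G_m^l$ with $l\geq1$, and let $\tau$ be its last coordinate. Let $k\geq1$ and let $e_1,\dots,e_k$ be positive integers. On $Y:=E\times\A_\N^k$, put $m:=\tau x_1^{e_1}\cdots x_k^{e_k}$. Let $U\subset Y$ be the strict closed subscheme $\alpha(m)=0$, with projection $\gamma\colon U\to E$. The formula $w=m$ defines
\[
u\colon U\to Z\times\pt_\N ,
\]
which we call a \emph{standard morphism}. It is vertical. It is log smooth because $\tau$ occurs in $m$ with exponent one.

Consider the locus over $U\times_{Z\times\pt_\N}U$ where the ratios $x_i'/x_i$ of the two sets of coordinates are units. It is open in a dividing cover, it contains the diagonal, and it is isomorphic to $U\times\A^n\times\G_m^{l-1+k}$. So $\Theta_u$ is globally of the form $\unit(d)[2d]$.
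\end{const}

\begin{lem}
\label{test}
If $\sT$ satisfies \textup{(Gen)}, then the functors $\gamma_*u^*$, for $u$ standard, are jointly conservative on $\sT(Z\times\pt_\N)$.
\end{lem}
\begin{proof}
We show that the objects $u_\sharp\gamma^*\cG$ generate. Start with a generator $g_!p_V^*\cG$ from Corollary \ref{generators}. By Zariski descent, (div-inv) and toric resolution of singularities, we may assume that the stalks of $\ol\cM_V$ are free. By (Loc) and noetherian induction, we may then assume that $V=V_0\times\pt_\N^k$ with $V_0$ affine and connected. We have $g^*w=\tau_0x_1^{e_1}\cdots x_k^{e_k}$ with $\tau_0$ a unit. Here $k\geq1$, and all $e_i$ are positive because $g$ is vertical.

Choose a closed immersion $V_0\to E:=Z\times\A^n\times\G_m$ over $Z$ with last coordinate $\tau_0$. Let $\cG'\in\sT(E)$ be the direct image of $\cG$. With $U$ as in Construction \ref{standard}, let $i\colon E\times\pt_\N^k\to U$ be the closed immersion. Then $g_!p_V^*\cG\simeq u_!i_*i^*\gamma^*\cG'$.

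For $I\subset\{1,\dots,k\}$, let $U_I\subset U$ be the locus where $x_i$ is a unit for all $i\in I$, and let $u_I$ be the restriction of $u$. The $U_{\{i\}}$ cover the complement of $E\times\pt_\N^k$. So our object is obtained by finitely many cones from the objects $u_{I!}(\gamma^*\cG'|_{U_I})$. If $U_I$ is nonempty, then $u_I$ is standard, with $E\times\G_m^I$ in place of $E$ and $\tau\prod_{i\in I}x_i^{e_i}$ in place of $\tau$. By Proposition \ref{duality}, $u_{I!}$ and $u_{I\sharp}$ differ by a twist and a shift.
\end{proof}

Let $a,b\colon Z\times\pt_\N\times\G_m\to Z\times\pt_\N$ be the action and the projection. In coordinates $(z,\lambda)$, they are given by $w=\lambda z$ and $w=z$. Since $qa=qb$, the counit $q^*q_*\to\id$ induces
\[
c\colon q^*q_*\to a_*b^*.
\]

\begin{prop}
\label{average}
If $\sT$ is a log coefficient system, then $c$ is an isomorphism.
\end{prop}
\begin{proof}
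Let $\cF\in\sT(Z\times\pt_\N)$ and let $u$ be standard. By Lemma \ref{test}, it suffices to show that $\gamma_*u^*c$ is invertible at $\cF$. Write $z$ for the generator on the copy of $\pt_\N$ carrying $\cF$. Let $Y_{\leq}$ be the log scheme over $Y\times\pt_\N$ that classifies sections $y$ of $\cM$ with $my=z$. Let $Y_{=}\subset Y_\leq$ be the locus where $y$ is a unit. We have a commutative diagram
\[
\begin{tikzcd}
E\times\G_m^k\times\pt_\N\ar[r]\ar[d]&Y_\leq\ar[d]&Y_=\ar[l]\ar[d]\\
E\times\G_m^k\ar[r]&Y&U.\ar[l]
\end{tikzcd}
\]
For $X$ in the top row, let $H(X)\in\sT(E)$ be the direct image of the pullback of $\cF$ to $X$. For $X$ in the bottom row, define $H(X)$ in the same way using $q_*\cF\in\sT(Z)$. Pullback and the counit $q^*q_*\cF\to\cF$ make $H$ a contravariant functor on this diagram.

The log scheme $Y_=$ is the pullback of $U$ along $a$. By log smooth base change, $H(U)\to H(Y_=)$ is therefore the map $\gamma_*u^*c$. The left vertical arrow induces an isomorphism by smooth base change for $q$. The bottom arrows induce isomorphisms by Lemma \ref{collar}.

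It remains to treat the top row. Put $Y^{(0)}:=E\times\pt_\N$ and $z_0:=\tau^{-1}z$. Inductively, let $Y^{(i)}:=A_{e_i}(z_{i-1})$ over $Y^{(i-1)}$, with coordinates $(x_i,z_i)$. Then $Y^{(k)}=Y_\leq$ and $z_k=y$. The locus in $Y_\leq$ where $x_{i+1},\dots,x_k$ are units is $Y^{(i)}\times\G_m^{k-i}$. Applying Lemma \ref{annulus} $k$ times shows that the top left arrow induces an isomorphism of motives over $Y^{(0)}$. Applying it once, over $Y^{(k-1)}$, shows the same for the top right arrow. Hence both arrows induce isomorphisms on $H$.
\end{proof}

\begin{df}
An operator $\sT(-\times_SS_1)\to\sT'(-\times_SS_2)$ is \emph{admissible} if $S$, $S_1$, $S_2$ are schemes, $\sT$ is a log coefficient system, and $\sT'$ satisfies (Bd).
\end{df}

\begin{prop}
\label{qcommutes}
The functor $q_*$ commutes with every admissible operator $\Lambda$ over $Z$.
\end{prop}
\begin{proof}
Write $Ex(\cF)\colon\Lambda q_*\cF\to q_*\Lambda\cF$ for the exchange map. First suppose $\cF=q^*\cG$. Let $\pi\colon Z\times\A_\N\to Z$ be the projection. By Lemma \ref{collar}, we have $\pi_*\pi^*\simeq q_*q^*$ in both systems, compatibly with the exchange maps. By (ver-inv), the left adjoint $\pi_\sharp\pi^*$ is the sum of the equivalences $\id$ and $(1)[1]$, and $\Lambda$ respects this decomposition. So $\Lambda$ commutes with $\pi_*\pi^*$, and $Ex(q^*\cG)$ is invertible.

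Now let $V$ be the strict closed subscheme $\alpha(x)=\alpha(y)=0$ of the annulus $A_1(w^2)$ over $Z\times\pt_\N$. Its structure morphism $g\colon V\to Z\times\pt_\N$ is good by Proposition \ref{annulusgood}. The section $x$ defines a second morphism $h\colon V\to Z\times\pt_\N$, with $qh=qg$. Define $\kappa\colon Z\times\pt_\N\times\G_m\to V$ by
\[
w=\lambda z,\qquad x=z,\qquad y=\lambda^2z .
\]
Then $g\kappa=a$ and $h\kappa=b$.

Put $\Phi:=g_*h^*$, which commutes with $\Lambda$, and $\Phi':=a_*b^*$. The unit of $h$ gives $q_*\to q_*\Phi$. Restriction along $\kappa$, and then to $\lambda=1$, gives $\Phi\to\Phi'\to\id$. The composite $q_*\to q_*\Phi\to q_*$ is the identity, because $\kappa|_{\lambda=1}$ is a section of both $g$ and $h$. We obtain a commutative diagram
\[
\begin{tikzcd}
\Lambda q_*\cF\ar[r]\ar[d]&\Lambda q_*\Phi\cF\ar[r]\ar[d]&\Lambda q_*\Phi'\cF\ar[r]\ar[d]&\Lambda q_*\cF\ar[d]\\
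q_*\Lambda\cF\ar[r]&q_*\Lambda\Phi\cF\ar[r]&q_*\Lambda\Phi'\cF\ar[r]&q_*\Lambda\cF ,
\end{tikzcd}
\]
where the lower left arrow uses $\Lambda\Phi\simeq\Phi\Lambda$. Both horizontal composites are identities, so $Ex(\cF)$ is a retract of $Ex(\Phi'\cF)$. By Proposition \ref{average}, $\Phi'\cF\simeq q^*q_*\cF$. The first paragraph finishes the proof.
\end{proof}

\subsection{Proof of the support property}
\label{proof}

\begin{prop}
\label{pcommutes}
For $X\in\lSch/B$, the functor $p_{X*}$ commutes with every admissible operator over $\ul X$.
\end{prop}
\begin{proof}
The question is Zariski local. By Lemma \ref{allboundary} and Theorem \ref{verticalgood}, we may assume $X=S_t$. Let $i\colon Z\to S$ be the zero locus of $t$, and let $i'\colon Z\times\pt_\N\to S_t$ be its pullback. By (Loc), it suffices to consider objects of the forms $j'_\sharp\cF$ and $i'_*\cF$. For the former, use the isomorphism $j_\sharp\simeq p_{X*}j'_\sharp$, which holds in both systems by (Bd). For the latter, use $p_{X*}i'_*\simeq i_*q_*$ and Proposition \ref{qcommutes}.
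\end{proof}

\begin{thm}
\label{support}
Let $\sT$ be a log coefficient system, and let $f\colon X\to S$ be a proper morphism in $\lSch/B$. Then $f_*$
\begin{enumerate}
\item[\textup{(1)}] preserves colimits and commutes with every morphism of log coefficient systems $\sT\to\sT'$;
\item[\textup{(2)}] satisfies the support property: $j_\sharp f'_*\to f_*j'_\sharp$ is an isomorphism for every open immersion $j$ into $S$, where primes denote base change;
\item[\textup{(3)}] satisfies base change along every $g\colon S'\to S$;
\item[\textup{(4)}] satisfies the projection formula.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Lambda$ be an admissible operator over $\ul S$ whose target is a log coefficient system $\sT'$, restricted to $\lSch/\ul S$. We claim that $f_*$ commutes with $\Lambda$. By (Gen) for $\sT'$, it suffices to check this after applying $p_{U*}u^*$ for log smooth $u\colon U\to S$. By log smooth base change, we may assume $U=S$. The composite
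\[
\Lambda p_{S*}f_*\to p_{S*}\Lambda f_*\to p_{S*}f_*\Lambda
\]
is the exchange map for $p_Sf=\ul fp_X$. It is invertible by Proposition \ref{pcommutes} and Lemma \ref{good}. The first arrow is invertible by Proposition \ref{pcommutes}. This proves the claim.

Applying the claim to direct sums, to morphisms $\sT\to\sT'$, and to $j_\sharp$ gives (1) and (2). Applying it to $\cG\otimes-$ gives (4) for objects pulled back from $\ul S$.

Statement (3) is formal when $g$ is log smooth. When $g$ is a strict closed immersion, it is clear on objects supported on $X\times_SS'$. On objects extended by zero from the complement, both sides vanish by (2). In general the question is Zariski local on $S'$. Choosing generators of a chart and of the coordinate ring gives a closed immersion $S'\to S\times\A_\N^r\times\A^n$. By Lemma \ref{exactify}, $g$ is then locally a strict closed immersion followed by a log smooth morphism. This proves (3).

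For (4), let $\mathcal P(S)$ be the class of $\cG\in\sT(S)$ such that $\cG\otimes-$ commutes with $f_*$ for all proper $f$ with target $S$. It is closed under colimits by (1). Let $r\colon V\to S$ be vertical proper and let $\cG\in\mathcal P(V)$. The operator $r_*\cG\otimes-$ is the composite of the operators $r^*$, $\cG\otimes-$ and $r_*$. These commute with proper direct images: the first by (3), the second by assumption, and the third formally. Thus $r_*\mathcal P(V)\subset\mathcal P(S)$. In the same way, (2) gives $j_\sharp\mathcal P(V)\subset\mathcal P(S)$ for an open immersion $j$. Hence $\mathcal P(S)$ contains the generators of Corollary \ref{generators}.
\end{proof}

\begin{cor}
\label{shriek}
For a log coefficient system $\sT$, there is a functor $\sT_!^*\colon\Corr(\lSch/B)\to\mathrm{Cat}_\infty$ sending $Y\xleftarrow{g}X\xrightarrow{f}S$ to $g_!f^*\colon\sT(S)\to\sT(Y)$. Here $g_!\simeq g_*$ for proper $g$ and $g_!\simeq g_\sharp$ for an open immersion $g$. Each $g_!$ has a right adjoint, satisfies the projection formula, and commutes with morphisms of log coefficient systems.
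\end{cor}
\begin{proof}
The gluing in \cite[Construction 3.7.4]{shriek}, which uses \cite{LZ}, has three inputs: base change for open immersions, the support property, and proper base change along the chosen class of pullbacks. By Theorem \ref{support}, it applies to $\sT$ with the class of all morphisms. Each $g_!$ is a composite of functors $f_*$ with $f$ proper and $j_\sharp$ with $j$ open, so the last sentence follows from the same theorem.
\end{proof}

\subsection{Necessity of the boundary axiom}
\label{necessity}

\begin{thm}
\label{criterion}
Let $\sT$ be a weak log coefficient system satisfying \textup{(Gen)}. Then \textup{(Bd)} is equivalent to the support property for all proper morphisms. Suppose moreover that the objects $M_S(U)(d)$, with $U$ log smooth, generate $\sT(S)$ for all $S$. Then \textup{(Bd)} is also equivalent to the support property for $\sT^\ex$, and it implies that $\sT$ is a log motivic $\infty$-category.
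\end{thm}
\begin{proof}
Condition (Bd) is a case of the support property, so the first claim is Theorem \ref{support}(2). Under the further hypothesis, (ver-inv) shows that on schemes $\sT$ is generated by twists of smooth motives and equals $\sT^\ex$. Since $j'_\sharp$ preserves $\sT^\ex$, condition (Bd) is also a case of the support property for $\sT^\ex$.

Conversely, assume (Bd). An object $\cK$ is right orthogonal to $\sT^\ex$ if and only if $p_{U*}u^*\cK=0$ for all exact log smooth $u$. By the support property for $p_U$, extension by zero preserves this condition. It also preserves $\sT^\ex$, so it commutes with the right adjoint $\varphi^*$ of the inclusion of $\sT^\ex$. Direct images on $\sT^\ex$ are given by $\varphi^*f_*$, so they inherit the support property.

The penultimate axiom holds by Lemma \ref{allboundary}. The $\kappa$-compactness axiom of \cite{shriek} holds for any small family of objects in presentable $\infty$-categories.
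\end{proof}

\begin{exm}
\label{exBd}
Put $\sT(X):=\SH(X-\partial X)$. The functor $X\mapsto X-\partial X$ is right adjoint to the inclusion of schemes, so it preserves fiber products. It takes log smooth morphisms to smooth ones and strict closed immersions to closed immersions. It inverts dividing covers and the inclusions $X-\partial_SX\to X$. Thus $\sT$ is a weak log coefficient system, compactly generated by twists of log smooth motives.

For $X=\A_\N$ and $\cG=\unit$, the map \eqref{square} is $j_\sharp\unit\to j_*\unit$ in $\SH(\A^1)$, where $j\colon\G_m\to\A^1$. The direct image to $B$ of the source is zero, while that of the target has $\unit$ as a retract. So both of the last two axioms fail, as does the support property.
\end{exm}

\section{Extension from schemes}

We construct $\sC^{\log}$ in \S\ref{construction} and prove the classification in \S\ref{classification}.

\subsection{Construction of the extension}
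\label{construction}

Equip $\cA:=\Fun(\Corr(\Sch/B),\PrL)$ with Day convolution $\circledast$. Its commutative algebras are the lax symmetric monoidal functors.

We use \cite[Theorem B]{CLL} in the following form. Consider a functor $(\Sch/B)^\op\to\CAlg(\PrL)$ with adjoints $j_\sharp$ for open immersions and colimit preserving $f_*$ for proper morphisms. Suppose that these satisfy base change, the projection formulas and the support property. Then the functor extends canonically to an object of $\CAlg(\cA)$, with $j_!=j_\sharp$ and $f_!=f_*$. The extension is functorial in natural transformations that commute with these adjoints. Coefficient systems and their morphisms satisfy these hypotheses, by the proof of Lemma \ref{good}. We therefore regard them as objects and morphisms of $\CAlg(\cA)$.

For a weak log coefficient system $\sT$ and $X\in\lSch/B$, the functor $\sT_X:=\sT(X\times-)$ on $\Sch/B$ is a coefficient system, functorial in $X$ and $\sT$. We similarly write $\sC_S$ for a coefficient system $\sC$ and a scheme $S$. By Proposition \ref{initial}, every coefficient system is canonically an $\SH_B$-algebra.

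\begin{const}
\label{extension}
Let $\sC$ be a coefficient system. For an $\SH_B$-module $M$ in $\cA$, put $\Gamma_\sC(M):=(M\circledast_{\SH_B}\sC)(B)$. Define
\[
\sC^{\log}(X):=\Gamma_\sC(\SH_X).
\]
Evaluation at $B$ is lax symmetric monoidal. So $\sC^{\log}$ is a functor $(\lSch/B)^\op\to\CAlg(\PrL)$ under $\SH$, and it is functorial in $\sC$.

For $Y\in\Sch/B$, $\cF\in M(Y)$ and $\cG\in\sC(Y)$, let $\langle\cF,\cG\rangle\in\Gamma_\sC(M)$ be the image of their external product under the correspondence $Y\times Y\leftarrow Y\to B$. This is natural in $M$. Composing correspondences gives
\begin{equation}
\label{relation}
\langle g_!\cF,\cG\rangle\simeq\langle\cF,g^*\cG\rangle
\end{equation}
for a morphism $g$ of schemes. The objects $\langle\cF,\cG\rangle$ generate $\Gamma_\sC(M)$. Indeed, the image of $(M\circledast\sC)(B)$ generates, and this is a colimit of the $M(Y_1)\otimes\sC(Y_2)$ over correspondences $Y_1\times Y_2\leftarrow Y\to B$. Each such correspondence factors through $Y\times Y$.
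\end{const}

\begin{lem}
\label{schemes}
For $S\in\Sch/B$, the canonical map $\SH_S\circledast_{\SH_B}\sC\to\sC_S$ is an equivalence. In particular, $\sC^{\log}(S)\simeq\sC(S)$, naturally in $S$ and $\sC$.
\end{lem}
\begin{proof}
Let $h_S\in\cA$ be the object corepresenting evaluation at $S$. Since $S$ is self-dual in $\Corr(\Sch/B)$, we have $(h_S\circledast\sC)(Y)\simeq\sC(S\times Y)$. The object $\delta:=\Delta_*\unit$ of $\sC_S(S)=\sC(S\times S)$ classifies a map of $\sC$-modules $h_S\circledast\sC\to\sC_S$. At $Y$, this map is the endofunctor of $\sC(S\times Y)$ given by convolution with $\delta$. By base change and the projection formula, it is isomorphic to the identity.

So $\sC_S$ is the free $\sC$-module on $\delta$. Likewise, $\SH_S$ is the free $\SH_B$-module on $\delta$. The map in question is $\sC$-linear and sends $\delta$ to $\delta$.
\end{proof}

\begin{lem}
\label{adjoints}
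Let $\theta\colon M\to M'$ be a map of $\SH_B$-modules. Suppose that each $\theta_Y$ has a left adjoint (resp.\ a colimit preserving right adjoint). Suppose also that these adjoints commute, through the exchange transformations, with $g^*$, with $g_!$, and with external products by objects of $\SH$. Then $\Gamma_\sC(\theta)$ has a left adjoint (resp.\ a colimit preserving right adjoint), which commutes with every $\langle-,\cG\rangle$.
\end{lem}
\begin{proof}
Let $\mathrm{Ad}\subset\Fun(\Delta^1,\PrL)$ be the subcategory of functors having such an adjoint, with the adjointable squares as morphisms. It is stable under tensoring with objects of $\PrL$.

It also has colimits, and the inclusion preserves them. To see this, pass to right adjoints, which turns colimits into limits. Limits of diagrams of adjointable squares are adjointable, with adjoints computed termwise \cite[Corollary 4.7.4.18]{HA}. In the left adjoint case, note that the colimit functor is then a termwise limit of limit preserving functors, so it has a left adjoint commuting with the insertions.

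Now $\Gamma_\sC(\theta)$ is the geometric realization of the functors $(\theta\circledast\SH_B^{\circledast n}\circledast\sC)(B)$. Each of these is a colimit of functors $\theta_{Y_0}\otimes\SH(Y_1)\otimes\dots\otimes\SH(Y_n)\otimes\sC(Y_{n+1})$. By hypothesis, all transition maps and module structure maps lie in $\mathrm{Ad}$. So the iterated colimit and its insertions lie in $\mathrm{Ad}$.
\end{proof}

\begin{prop}
\label{isLCS}
The functor $\sC^{\log}$ is a log coefficient system, and $\sC\mapsto\sC^{\log}$ takes morphisms to morphisms.
\end{prop}
\begin{proof}
Let $f\colon X\to S$ be a morphism, and consider $f^*\colon\SH_S\to\SH_X$. If $f$ is log smooth, then $f_\sharp$ satisfies the hypotheses of Lemma \ref{adjoints}, by ($\lSm$) and the goodness of strict proper morphisms. If $f$ is proper, then $f_*$ satisfies them by Theorem \ref{support} for $\SH$. So $\sC^{\log}$ has colimit preserving functors $f_\sharp$ and $f_*$ in these two cases. The transformations
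\[
\langle-,\cG\rangle\colon\SH(-\times Y)\to\sC^{\log}(-)
\]
commute with these functors, and their images generate.

Each of base change for $f_\sharp$, ($\A^1$-inv), (ver-inv), (Bd) and the full faithfulness of $i_*$ says that a transformation built from units and counits of these adjunctions is invertible. The rest of (Loc) follows once the unit $\id\to i_*i^*$ is invertible on the cofiber of $j_\sharp j^*\to\id$. All these statements can be checked on the objects $\langle\cF,\cG\rangle$, where they follow from the same statements for $\SH$. Condition (div-inv) and the vanishing at $\emptyset$ hold already for $X\mapsto\SH_X$. Condition ($\P^1$-stab) holds because $\langle-,\unit\rangle\colon\SH\to\sC^{\log}$ is symmetric monoidal and commutes with $f_\sharp$.

For $\cF'\in\SH(S\times Y')$ and $\cG'\in\sC(Y')$, we have
\[
\langle\cF',\cG'\rangle\otimes\langle\cF,\cG\rangle\simeq\langle\cF'\boxtimes\cF,\cG'\boxtimes\cG\rangle,
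\]
naturally in $X\in\lSch/S$ and $\cF\in\SH(X\times Y)$. As a functor of $\cF$, the right side commutes with $f_\sharp$. This gives the projection formula for $f_\sharp$ on generators, and hence in general.

It remains to prove (Gen). By Zariski descent and \eqref{relation}, the objects $\langle\cF,\cG\rangle$ with $Y$ affine generate. For a closed immersion $i\colon Y\to\A^n$, we have $\langle\cF,\cG\rangle\simeq\langle i_*\cF,i_*\cG\rangle$, so we may take $Y=\A^n$. We may also take $\cF=M_{X\times Y}(U)(d)$, where $(u,\gamma)\colon U\to X\times Y$ is vertical log smooth. Then $u$ is vertical log smooth. With $\delta=\Delta_*\unit\in\SH(Y\times Y)$, the projection formulas give
\[
(u\times\id)_\sharp(\gamma\times\id)^*\delta\simeq\pr_{13\sharp}(\id\times\Delta)_*M_{X\times Y}(U)\simeq M_{X\times Y}(U)(n)[2n].
\]
Therefore $\langle\cF,\cG\rangle\simeq u_\sharp\gamma^*\langle\delta,\cG\rangle(d-n)[-2n]$. Since $\langle\delta,\cG\rangle$ is an object over the scheme $Y$, this proves (Gen).

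Finally, a morphism $\phi\colon\sC\to\sC'$ induces a transformation sending $\langle\cF,\cG\rangle$ to $\langle\cF,\phi\cG\rangle$. It commutes with $f_\sharp$ on these generators.
\end{proof}

\subsection{Classification}
\label{classification}

Let $\sT$ be a weak log coefficient system with restriction $\sC=\sT_B$. Let $\phi\colon\SH\to\sT$ be the unique morphism. The maps $\SH_X\to\sT_X\leftarrow\sC$ of $\SH_B$-algebras induce a transformation
\[
\varepsilon\colon\sC^{\log}\to\sT ,
\]
natural in $\sT$. We have $\varepsilon\langle\cF,\cG\rangle\simeq\pr_{1!}(\phi\cF\otimes\pr_2^*\cG)$, where $\pr_1$ and $\pr_2$ are the projections from $X\times Y$. As a functor of $\cF$, this is a composite of operators. So $\varepsilon$ commutes with $f_\sharp$ and is a morphism. On schemes it is an equivalence by Lemma \ref{schemes}.

\begin{thm}
\label{counit}
The morphism $\varepsilon$ is fully faithful if and only if $\sT$ satisfies \textup{(Bd)}. It is an equivalence if and only if $\sT$ is a log coefficient system.
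\end{thm}
\begin{proof}
Assume (Bd). Then $\varepsilon$ is an admissible operator, so it commutes with every $p_{U*}$ by Proposition \ref{pcommutes}. For a generator $u_\sharp p_U^*\cG$ of $\sC^{\log}(S)$ and any $\cF\in\sC^{\log}(S)$, we get
\begin{align*}
\hom(u_\sharp p_U^*\cG,\cF)&\simeq\hom(\cG,p_{U*}u^*\cF)\\
&\simeq\hom(\varepsilon\cG,p_{U*}u^*\varepsilon\cF)\simeq\hom(\varepsilon u_\sharp p_U^*\cG,\varepsilon\cF).
\end{align*}
Hence $\varepsilon$ is fully faithful. Its image is the subcategory generated by the objects in (Gen), which gives the second claim.

Conversely, (Bd) says that $\hom(\cG,j_\sharp\cF)\to\hom(p^*\cG,j'_\sharp\cF)$ is invertible for objects $\cF$ and $\cG$ over schemes. These objects come from $\sC^{\log}$, where (Bd) holds. So (Bd) holds for $\sT$ if $\varepsilon$ is fully faithful.
\end{proof}

\begin{thm}
\label{main}
Restriction to schemes and $\sC\mapsto\sC^{\log}$ are inverse equivalences between log coefficient systems and coefficient systems. Moreover, $\sC^{\log}$ is a log motivic $\infty$-category if and only if $\sC$ is generated by Tate twists of smooth motives.
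\end{thm}
\begin{proof}
The first claim follows from Proposition \ref{isLCS}, Lemma \ref{schemes} and Theorem \ref{counit}. If $\sC^{\log}$ is a log motivic $\infty$-category, then $\sC$ is generated by twists of smooth motives by (ver-inv). Conversely, suppose that $\sC$ is so generated. We have $u_\sharp p_U^*M_{\ul U}(V)\simeq M_S(U\times_{\ul U}V)$ for $V$ smooth over $\ul U$. Hence (Gen) implies that twists of log smooth motives generate $\sC^{\log}(S)$, and Theorem \ref{criterion} applies.
\end{proof}

Theorem \ref{introB} follows by combining Theorem \ref{main} with Theorem \ref{support} and Corollary \ref{shriek}. Example \ref{exBd} shows that uniqueness of the extension fails without (Bd). It also fails without (Gen).

\begin{exm}
\label{exGen}
Put $\sT:=\SH(-\times\pt_\N)$. This is a weak log coefficient system, and it satisfies (Bd) by Theorem \ref{support} for $\SH$. We show that it violates Proposition \ref{average} for $Z=B$, so it does not satisfy (Gen).

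Write $(z,s)$ for the coordinates on $\pt_\N\times\pt_\N$, so that $q$ is the projection to $s$. Let $\sigma$ be the section $z=s^2$, and put $\cF:=\sigma_*\unit$. Then $q^*q_*\cF\simeq\unit$. Let $v\colon N\to\pt_\N\times\pt_\N$ be the log \'etale morphism classifying the condition that $z/s$ is a unit. It is stable under the action of $\G_m$, and its pullback along $\sigma$ is empty. So $v^*a_*b^*\cF=0$ by log smooth base change. On the other hand, $N\simeq\G_m\times\pt_\N$, and $\SH(\pt_\N)\neq0$ by Lemma \ref{collar}. Hence $v^*q^*q_*\cF\neq0$.
\end{exm}

\end{document}
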